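\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem,a4wide}

\newcommand\IPC{\mathbf{IPC}}
\newcommand\CPC{\mathbf{CPC}}
\newcommand\M{\mathit}
\newcommand\Fr[1]{#1\text-\M{F}}
\newcommand\EF[1]{#1\text-\M{EF}}
\newcommand\CF[1]{#1\text-\M{CF}}
\newcommand\SF[1]{#1\text-\M{SF}}
\newcommand\fii{\varphi}
\newcommand\eq{\leftrightarrow}
\newcommand\TO{\Rightarrow}
\newcommand\sset{\subseteq}
\newcommand\bez{\smallsetminus}
\newcommand\p[1]{\langle#1\rangle}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Df{Def}
\DeclareMathOperator\Ax{Ax}
\renewcommand\labelenumi{\theenumi}
\renewcommand\theenumi{(\roman{enumi})}

\newenvironment{Pf}[1][Proof]{\par\noindent\textit{#1:}\quad\ignorespaces}{\unskip\nobreak\hfill$\Box$\par\medskip}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
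\newtheorem{Que}[Thm]{Question}
\newtheorem{Cl}{Claim}[Thm]
\renewcommand\theCl{\arabic{Cl}}
\theorembodyfont\upshape
\newtheorem{Def}[Thm]{Definition}

\title{Conjunction in the proof complexity of intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that extended Frege ($\M{EF}$) proofs of implicational intuitionistic tautologies can be moved into the implicational fragment at polynomial cost. We prove this for substitution Frege ($\M{SF}$). We also remove the side condition from his generalization to other logics: for every finitely axiomatizable subframe logic, the implicational fragment is finitely axiomatizable, and the simulation holds for both $\M{EF}$ and $\M{SF}$.

For Frege systems, we show that the simulation holds if and only if implicational Frege p-simulates intuitionistic \emph{extended} Frege. Hence it fails unless classical Frege and extended Frege are p-equivalent. For logics with disjunctions in their axioms, we prove unconditional exponential speed-ups of Frege over $\M{EF}$ systems of finitely axiomatizable fragments.
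\end{abstract}

\section{Introduction}

Intuitionistic logic ($\IPC$) is one of the logics for which strong proof systems are known to need long proofs. Hrube\v s~\cite{hru} obtained an exponential lower bound for its extended Frege system, and Je\v r\'abek~\cite{sfef} showed that substitution Frege is exponentially stronger. Later work treated logics of bounded branching~\cite{bb} and substructural logics~\cite{jal,tab}. The intuitionistic lower bound already holds for formulas whose only connective is implication~\cite{imp,simp}.

Do the other connectives help to prove such formulas? The main simulation theorem of~\cite{imp} says that in $\EF\IPC$ they do not: the fragment $\IPC_\to$ polynomially simulates the full logic on implicational tautologies. This extends to logics $L$ with an implicational axiom, provided that $L_\to$ is finitely axiomatizable. Ideally, one would have such a simulation for each of $F$, $\M{EF}$, and $\M{SF}$, and for every finitely axiomatizable fragment of a superintuitionistic logic. The main obstacle is conjunction. It is asked in~\cite{imp} whether the proviso on $L_\to$ is automatic (Question~4.13), whether disjunctions can be allowed in the axioms (Question~5.1), and whether the theorem holds for $\M{SF}$ (Question~5.2). We are not aware of earlier answers to these questions. Our aim is to find out how much of the ideal statement is true.

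The positive results are in Section~\ref{sec:sf}. Theorem~\ref{thm:main} gives the simulation for $\M{SF}$ as well as $\M{EF}$, for all finitely axiomatizable subframe logics and all fragments containing $\to$. It also covers cofinal-subframe logics when the fragment contains $\bot$. This answers Questions 4.13 and~5.2 affirmatively.

Section~\ref{sec:frege} deals with Frege systems, where conjunction turns out to be able to do the work of the extension rule. Theorem~\ref{thm:frege} turns an $\EF\IPC$ proof of an implicational formula~$\fii$ into a short \emph{Frege} proof, using only $\to$ and $\land$, of an implicational formula that is at least as hard for $\Fr{\IPC_\to}$ as~$\fii$. Consequently, the Frege version of the simulation is equivalent to the collapse of $\EF\IPC$ to $\Fr{\IPC_\to}$ on implicational formulas, and it implies that classical Frege p-simulates classical $\M{EF}$ (Corollary~\ref{cor:frege}). Our refutation of the Frege version is thus conditional, on a standard conjecture. Proposition~\ref{prop:barrier} shows that an unconditional superpolynomial separation would settle a major open problem in classical complexity. Section~\ref{sec:concl} lists what remains open.

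The appendices show, unconditionally, that the hypothesis on the axioms in Theorem~\ref{thm:main} cannot be dropped. Theorem~\ref{thm:grid} gives a logic $L$ with $L_\to=\IPC_\to$ such that $\Fr L$ has exponential speed-up over $\EF{L_\to}$. Theorem~\ref{thm:kp} gives an exponential speed-up due to conjunction alone, in a logic whose axiom also axiomatizes its $\land$-free fragment. Under this natural condition on the axiom, the answer to Question~5.1 is therefore negative.

\section{Preliminaries}

We follow the notation of~\cite{imp}; see \cite{cz} for superintuitionistic (si) logics and \cite{kra} for classical proof complexity. Throughout, $C$ is a set of connectives with ${\to}\in C\sset\{\to,\land,\lor,\bot\}$, and $L_C$ is the $C$-fragment of a logic~$L$. Classical logic is denoted $\CPC$. We write $\psi\sset\fii$ if $\psi$ is a subformula of~$\fii$. Implication associates to the right, and $\Gamma\to\fii$ stands for $\gamma_0\to\dots\to\gamma_{n-1}\to\fii$ if $\Gamma$ is a finite sequence or set of formulas~$\gamma_i$. An implicational formula has the form $\Gamma\to v$ for a unique variable $v$, its \emph{head} $H(\fii)$.

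The standard Frege system for $\IPC_C$ has modus ponens, the axioms
\begin{equation}\label{eq:ks}
\alpha\to\beta\to\alpha,\qquad(\alpha\to\beta\to\gamma)\to(\alpha\to\beta)\to\alpha\to\gamma,
\end{equation}
and the usual axioms for the other connectives of~$C$. For $\lor$ and~$\bot$, these are $\alpha\to\alpha\lor\beta$, $\beta\to\alpha\lor\beta$, $\alpha\lor\beta\to(\alpha\to\gamma)\to(\beta\to\gamma)\to\gamma$, and $\bot\to\gamma$. This system proves all $C$-formulas provable in $\IPC$ (\emph{separation of connectives}). Adding finitely many axioms gives the Frege system $\Fr L$ of an extension~$L$. A finite set $X$ of axioms can be replaced by the single axiom $(X\to p)\to p$ with $p$ fresh. The systems $\EF L$, $\SF L$, and $\CF L$ allow, respectively, extension axioms, the substitution rule, and circuits in place of formulas. Up to p-equivalence, they do not depend on the finite axiomatization. \emph{Subframe} logics are the si logics axiomatizable by implicational formulas, and \emph{cofinal-subframe} logics are those axiomatizable by $\{\to,\bot\}$-formulas.

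We call a proof \emph{short} if it is constructible in polynomial time. We use the following facts from \cite[\S2]{imp} without comment. The systems $\M{EF}$ and $\M{CF}$ are p-equivalent, and $\M{SF}$ p-simulates them. The deduction theorem for $F$ and $\M{EF}$ is feasible in all our fragments, and so are weakening, exchange, and contraction in~$\Gamma\to\fii$. Every $(C\cup\{\land\})$-formula is equivalent in $\IPC$ to a conjunction of $C$-formulas. We also need three further results of that paper.

\begin{Thm}[{\cite[Cor.~4.15, Thm.~4.17]{imp}}]\label{thm:old}
Let $B=C\cap\{\to,\bot\}$ and $L=\IPC+\Psi$, where $\Psi$ is a $B$-formula such that $L_B=\IPC_B+\Psi$. An $\EF L$ proof of a $C$-formula can be converted in polynomial time to its $\EF{(\IPC_C+\Psi)}$ proof.
\end{Thm}

\begin{Thm}[{\cite[Cor.~3.10]{imp}}]\label{thm:hat}
From an $\EF\IPC$ proof of $\fii$, one can construct in polynomial time an $\EF\IPC$ proof of an implicational formula $\hat\fii$, a substitution $\sigma$, and an $\Fr\IPC$ proof of $\sigma(\hat\fii)\to\fii$.
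\end{Thm}

A formula is \emph{negative} if it is $\Gamma\to\bot$, where $\Gamma$ consists of variables and negative formulas. For such a formula~$\fii$, let $\fii^v$ be the result of replacing $\bot$ with a variable~$v$.

\begin{Prop}[{\cite[Prop.~4.19]{imp}}]\label{prop:neg}
A $\Fr\CPC$ proof of a negative formula $\fii$ can be converted in polynomial time to an $\Fr{\IPC_\to}$ proof of~$\fii^v$.
\end{Prop}

A \emph{clause} is an expression $\Gamma\TO\Delta$ with $\Gamma,\Delta$ finite sets of variables, read classically as $\bigwedge\Gamma\to\bigvee\Delta$. For arbitrary formulas, we put $\neg_v\alpha=(\alpha\to v)$ and
\[(\Gamma\TO_v\Delta)=\bigl(\Gamma\to\{\neg_v\delta:\delta\in\Delta\}\to v\bigr).\]
An implication from several clauses to a clause can be written as a negative formula by taking $v=\bot$. Thus Proposition~\ref{prop:neg} and substitution give:

\begin{Cor}\label{cor:rel}
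Given a $\Fr\CPC$ derivation of $\Gamma\TO\Delta$ from clauses $\Gamma_i\TO\Delta_i$, a formula~$v$, and a substitution~$\sigma$, there is a short $\Fr\IPC$ derivation of $\sigma\Gamma\TO_v\sigma\Delta$ from the formulas $\sigma\Gamma_i\TO_v\sigma\Delta_i$. Apart from $\to$, it uses only connectives occurring in $v$ and~$\sigma$.
\end{Cor}

In particular, we may use cuts on formulas $\Gamma\TO_v\Delta$ with a fixed~$v$. Note also that $\Gamma\to\delta$ implies $\Gamma\TO_v\delta$.

Finally, we recall the standard reason why $\lor$-free formulas are preserved by subframes.

\begin{Lem}\label{lem:sub}
Let $F$ be a finite poset and $W\sset F$. For an up-set $U$ of~$W$, put
\[U^*=\{x\in F:\text{every $w\in W$ with $w\ge x$ is in $U$}\}.\]
The map $U\mapsto U^*$ is injective and preserves $\top$ and $\to$. It preserves $\bot$ if $W$ contains all maximal points of~$F$.
\end{Lem}
\begin{Pf}
We have $U^*\cap W=U$. Both $x\in(U\to V)^*$ and $x\in U^*\to V^*$ say that every $w\in U$ with $w\ge x$ is in~$V$. The rest is immediate.
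\end{Pf}

\section{Elimination of connectives from substitution Frege proofs}\label{sec:sf}

This section is devoted to the following theorem.

\begin{Thm}\label{thm:main}
Let $L$ be a si logic axiomatizable by finitely many $(C\cap\{\to,\bot\})$-formulas. Then $L_C$ is finitely axiomatizable. Moreover, on $C$-formulas, $\EF{L_C}$ p-simulates $\EF L$, and $\SF{L_C}$ p-simulates $\SF L$.

In particular, $\SF{\IPC_\to}$ p-simulates $\SF\IPC$ on implicational formulas.
\end{Thm}

\subsection{Axiomatization of fragments}

By a result of Wro\'nski~\cite{wro}, an implicational axiom of $L$ need not axiomatize $L_\to$, because its instances involving conjunctions may have new implicational consequences. We show that conjunctions of bounded length account for all of these. The bound comes from selective filtration (cf.~\cite{cz}).

\begin{Thm}\label{thm:fin}
Let $B$ be $\{\to\}$ or $\{\to,\bot\}$, and let $L=\IPC+\Phi$ for a $B$-formula~$\Phi$. Then $L_B$ is finitely axiomatizable over $\IPC_B$.
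\end{Thm}
\begin{Pf}
Let $\Phi(p_1,\dots,p_k)$ have $s$ subformulas, and put $N=(s+1)^s+1$. Let $X$ be a finite set of $B$-formulas whose conjunction is equivalent in $\IPC$ to
\[\Phi\Bigl(\bigwedge_{j<N}p_{1,j},\dots,\bigwedge_{j<N}p_{k,j}\Bigr).\]
Clearly $L$ proves $X$. By the deduction theorem, it suffices to show that a $B$-formula $\fii$ unprovable in $\IPC_B+X$ is unprovable in~$L$.

Fix a finite nonempty set of variables containing those of~$\fii$. Let $T$ consist of all substitution instances of $X$ by $B$-formulas in these variables. Let $A$ be the algebra of $(B\cup\{\land\})$-formulas in these variables, modulo equivalence derivable in $\IPC$ from~$T$. By separation of connectives, $\fii\ne1$ in~$A$. By Diego's theorem \cite[\S5.4]{cz}, $A$ is finite. It is therefore a Heyting algebra, and we identify it with the algebra of up-sets of a finite poset~$F$. We will show that $\Phi$ is valid in~$A$, which completes the proof.

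Call an element of $A$ \emph{basic} if it is represented by a $B$-formula. By the choice of~$T$,
\begin{equation}\label{eq:basic}
\Phi(a_1,\dots,a_k)=1\quad\text{whenever each $a_i$ is a meet of at most $N$ basic elements.}
\end{equation}
Every element of $A$ is a meet of basic elements. Hence the meet-irreducible elements
\[m_w=\{x\in F:x\nleq w\},\qquad w\in F,\]
are basic. If $\bot\in B$, then every $\neg\neg a$ is basic too, as $\neg\bigwedge_ib_i=\p{b_i}_i\to\bot$.

Suppose that a valuation $\vec a$ refutes $\Phi$ at a point of~$F$. Select this point. Whenever $w$ is selected, and $\psi\to\chi\sset\Phi$ and $\psi$ are both false at~$w$, select one point above $w$ where $\psi$ is true and $\chi$ is false. The new point satisfies strictly more subformulas of~$\Phi$ than~$w$. The selection thus forms a tree of height and branching at most~$s$, and the set $W_0$ of selected points has fewer than $N$ elements. Let $W=W_0$ if $\bot\notin B$; otherwise, let $W$ be $W_0$ together with all maximal points of~$F$.

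If an implication $\psi\to\chi\sset\Phi$ is false at $w\in W$, then $W$ contains a witness for this: it is $w$ itself if $\psi$ holds at~$w$, and otherwise $w$ is not maximal and we have selected one. So restricting the model to $W$ preserves the truth values of subformulas of~$\Phi$, and the restriction refutes~$\Phi$. By Lemma~\ref{lem:sub}, $\Phi$ is refuted in $F$ by the valuation $a_i'=(a_i\cap W)^*$. But
\[a_i'=\bigwedge_{w\in W_0\bez a_i}m_w\quad\text{if $\bot\notin B$,}\qquad
a_i'=\neg\neg a_i\land\bigwedge_{w\in W_0\bez a_i}m_w\quad\text{if $\bot\in B$,}\]
contradicting~\eqref{eq:basic}.
\end{Pf}

Let $L$ and $C$ be as in Theorem~\ref{thm:main}, and $B=C\cap\{\to,\bot\}$. We now have a $B$-formula $\Psi$ with $L_B=\IPC_B+\Psi$, hence also $L=\IPC+\Psi$. Theorem~\ref{thm:old} shows that $L_C=\IPC_C+\Psi$, and gives the simulation for $\M{EF}$. It remains to treat $\M{SF}$.

\subsection{A translation that commutes with substitution}

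In~\cite{imp}, a formula is split into one implicational conjunct for each variable. This does not commute with substitution, since a variable counts as a single conjunct, while a formula substituted for it may need many. We avoid the problem by representing \emph{every} formula, variables included, by a vector of the same length. Its coordinates are indexed by the subformulas of the formula being proved, and their heads are new variables that stay untouched until the last step. The operator $J$ below, and the way of discarding definitions after modus ponens, are adapted from the elimination of disjunction in \cite[Thm.~3.9]{imp}.

\medskip
\begin{Pf}[Proof of Theorem~\ref{thm:main} for $\M{SF}$]
Consider an $\SF L$ proof of a $C$-formula~$\fii$, with proper axiom~$\Psi$. We may assume that axioms appear only in their basic form, their instances being obtained by substitution. By Theorem~\ref{thm:old} and the deduction theorem, we may use the following principle.
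\begin{itemize}
\item[$(*)$] If a $C$-formula has a short $\EF L$ derivation from $C$-formulas already proved in $\SF{L_C}$, then we can extend the $\SF{L_C}$ proof to prove it in polynomial time.
\end{itemize}

Let $\psi_0,\dots,\psi_{n-1}$ be the subformulas of~$\fii$, and $u_0,\dots,u_{n-1}$ new variables. If $\bot\in C$, add one more index~$n$, with $\psi_n=u_n=\bot$. Below, $j$ ranges over these indices. Put
\[J\alpha=\bigwedge_j\bigl((\alpha\to u_j)\to u_j\bigr),\]
and call $\alpha$ \emph{stable} if $J\alpha\to\alpha$. The following facts have short $\Fr\IPC$ proofs. We have $\alpha\to J\alpha$. Any formula $\bigwedge_j(\chi_j\to u_j)$ is stable. If $\beta$ and $\gamma$ are stable, so are $\beta\land\gamma$ and $\alpha\to\gamma$, and $(\alpha\to\gamma)\to J\alpha\to\gamma$ holds.

For each subformula $\alpha$ of a line of the proof, take new variables $q_{\alpha,j}$, and put
\[Q_\alpha=\p{q_{\alpha,j}\to u_j}_j,\qquad[\alpha]=\bigwedge Q_\alpha.\]
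Thus $[\alpha]$ is stable. For $\alpha$ other than a variable, define $C$-formulas $\theta_{\alpha,j}$ by
\begin{align*}
\theta_{\beta\land\gamma,j}&=Q_\beta\to Q_\gamma\to u_j,\\
\theta_{\beta\to\gamma,j}&=\p{Q_\beta\to\xi:\xi\in Q_\gamma}\to u_j,\\
\theta_{\beta\lor\gamma,j}&=\bigl((Q_\beta\to u_j)\to(Q_\gamma\to u_j)\to u_j\bigr)\to u_j,\\
\theta_{\bot,j}&=u_j\to u_j.
\end{align*}
For each binary connective $\circ$, there are short $\Fr\IPC$ proofs of
\begin{equation}\label{eq:theta}
\theta_{\beta\circ\gamma,j}\eq\bigl(([\beta]\circ[\gamma])\to u_j\bigr).
\end{equation}
The \emph{definition of $\delta$} consists of the formulas $q_{\delta,j}\to\theta_{\delta,j}$ and $\theta_{\delta,j}\to q_{\delta,j}$ for all~$j$. Let $\Df_\alpha$ be the union of the definitions of all non-variable $\delta\sset\alpha$. By \eqref{eq:theta} and stability, $\Df_\alpha$ shortly derives
\begin{equation}\label{eq:hom}
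[\beta\land\gamma]\eq[\beta]\land[\gamma],\quad[\beta\to\gamma]\eq([\beta]\to[\gamma]),\quad
[\beta\lor\gamma]\eq J([\beta]\lor[\gamma]),\quad[\bot]\eq J\bot
\end{equation}
for subformulas of $\alpha$ of these shapes. For each line $\alpha$ in turn, we prove in $\SF{L_C}$ all the $C$-formulas
\begin{equation}\label{eq:line}
\Df_\alpha\to q_{\alpha,j}\to u_j.
\end{equation}
Jointly, they say $\Df_\alpha\to[\alpha]$.

\emph{Axioms.} By $(*)$, it is enough to derive $[\alpha]$ from $\Df_\alpha$ in $\EF L$. If $\alpha$ is $\Psi$ or an axiom for $\to$ or~$\land$, then \eqref{eq:hom} makes $[\alpha]$ equivalent to a substitution instance of~$\alpha$. Here we use that $\Psi$ is $\lor$-free, and that if it contains $\bot$, then $u_n=\bot$, so that $J\bot\eq\bot$. The axioms for $\lor$ and $\bot$ translate to formulas of the forms
\[a\to J(a\lor b),\quad b\to J(a\lor b),\quad J(a\lor b)\to(a\to c)\to(b\to c)\to c,\quad J\bot\to c\]
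with $c$ stable. These follow from the facts about~$J$.

\emph{Substitution.} Suppose $\sigma(\alpha)$ is inferred from~$\alpha$. Apply to \eqref{eq:line} the substitution $q_{\delta,j}\mapsto q_{\sigma(\delta),j}$, for all $\delta\sset\alpha$ and all~$j$. It maps the definition of a non-variable $\delta$ to the definition of $\sigma(\delta)$, hence it maps $\Df_\alpha$ into $\Df_{\sigma(\alpha)}$. Weakening gives \eqref{eq:line} for $\sigma(\alpha)$.

\emph{Modus ponens.} Suppose $\beta$ is inferred from $\alpha$ and $\alpha\to\beta$. Using \eqref{eq:hom} and $(*)$, we obtain $\Df_{\alpha\to\beta}\to q_{\beta,j}\to u_j$. We remove the definitions of formulas $\delta\nsubseteq\beta$ one at a time, in order of nonincreasing size of~$\delta$. When it is the turn of~$\delta$, the variables $q_{\delta,i}$ occur only in the definition of~$\delta$. Substituting $\theta_{\delta,i}$ for each $q_{\delta,i}$ turns this definition into tautologies $\theta_{\delta,i}\to\theta_{\delta,i}$, which we cut away. Nothing else in the formula changes.

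Having reached the last line~$\fii$, apply to \eqref{eq:line} the substitution
\[\tau(u_j)=\psi_j,\qquad\tau(q_{\delta,j})=(\delta\to\psi_j)\quad(\delta\sset\fii),\]
which uses only $C$-formulas. For $\delta\sset\fii$, the formula $\tau([\delta])=\bigwedge_j((\delta\to\psi_j)\to\psi_j)$ is shortly equivalent to~$\delta$, because $\delta$ is one of the~$\psi_j$. By~\eqref{eq:theta}, all formulas in $\tau(\Df_\fii)$ therefore have short $\Fr\IPC$ proofs; for $\delta=\bot$ this is immediate. So $\tau([\fii])$, and with it~$\fii$, has a short derivation from the formulas just proved. We finish by~$(*)$.

Each step operates on formulas whose size is bounded by a fixed polynomial in the size of the original proof, so the construction runs in polynomial time.
\end{Pf}

\section{Conjunction in Frege proofs}\label{sec:frege}

Some $\{\to,\land\}$-formulas have only exponentially large implicational equivalents \cite[Prop.~B.8]{imp}. This rules out a line-by-line translation of Frege proofs by equivalent formulas, but leaves other simulations possible. The next theorem applies to all of them.

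\begin{Thm}\label{thm:frege}
Given an $\EF\IPC$ proof of an implicational formula $\fii$, we can construct in polynomial time an implicational formula $\fii'$ and an $\Fr{\IPC_{\to,\land}}$ proof of $\fii'$, such that every $\Fr{\IPC_\to}$ proof of $\fii'$ can be converted in polynomial time to an $\Fr{\IPC_\to}$ proof of~$\fii$.
\end{Thm}

We first show that $\M{EF}$ only needs extension axioms for Boolean circuits. We then add hypotheses under which conjunction can express such circuits by small formulas, and which can be erased from any implicational proof.

\subsection{Boolean extension axioms}

Let $\fii$ be an implicational formula with $m$ subformulas, and let $V$ be its set of variables. Our Boolean circuits have inputs $x_\psi$ for $\psi\sset\fii$, and NAND gates of arbitrary fan-in. Gates for $\land$ and~$\lor$ are built from these in the usual way. If $I(g)$ is the set of nodes feeding a gate~$g$, then the \emph{gate clauses} of $g$ are
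\[I(g),g\TO\qquad\text{and}\qquad{}\TO h,g\quad(h\in I(g)).\]

\begin{Def}
An \emph{evaluation} $E$ of a circuit $D$ assigns a formula $E^v_g$ to each node $g$ and each $v\in V$, so that $E^v_{x_\psi}=\psi$. The set $\Ax(E)$ consists of the formulas $\{E^v_g:g\in\Gamma\}\TO_v\{E^v_g:g\in\Delta\}$, for all $v\in V$ and all gate clauses $\Gamma\TO\Delta$ of~$D$.
\end{Def}

We need the efficient Kleene slash, in a version close to that of~\cite{simp}; the technique goes back to \cite{fff,mk}. Let $\pi$ be a $\CF{\IPC_\to}$ proof of~$\fii$. Let $\Sigma$ be the set of formulas represented by the nodes of the circuits in~$\pi$. Their number is at most the size of~$\pi$, and equality between them is decidable in polynomial time. For $S\sset\Sigma$, let $\cl(S)\sset\Sigma$ be the closure under modus ponens of $S$ together with the axioms occurring in~$\pi$. It is reached in $|\Sigma|$ rounds, so it is computed from $S$ by a monotone circuit of polynomial size. Define the \emph{$S$-slashed} elements of $\Sigma$ by recursion:
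\begin{itemize}
\item a variable is slashed iff it is in $S$;
\item $\alpha\to\beta$ is slashed iff it is in $\cl(S)$, and $\beta$ is slashed whenever $\alpha$ is.
\end{itemize}

\begin{Lem}\label{lem:slash}
Slashed formulas are in $\cl(S)$, they are closed under modus ponens, and they include all axioms occurring in~$\pi$. In particular, $\fii$ is slashed.
\end{Lem}
\begin{Pf}
The first two assertions are immediate. Consider the axioms~\eqref{eq:ks}. If $\alpha$ is slashed, then $\beta\to\alpha$ is in $\cl(S)$, and hence it is slashed. If $\alpha\to\beta\to\gamma$ is slashed, then $(\alpha\to\beta)\to\alpha\to\gamma$ is in $\cl(S)$. If also $\alpha\to\beta$ is slashed, then $\alpha\to\gamma$ is in $\cl(S)$. If also $\alpha$ is slashed, then so is~$\gamma$.
\end{Pf}

\begin{Prop}\label{prop:nf}
Given an $\EF\IPC$ proof of $\fii$, we can construct in polynomial time a circuit~$D$ with the following property. For any evaluation $E$ of $D$, there is a short $\Fr\IPC$ derivation of $\fii$ from $\Ax(E)$ that uses only $\to$ and the connectives occurring in~$E$.
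\end{Prop}
\begin{Pf}
By Theorem~\ref{thm:old}, we have a $\CF{\IPC_\to}$ proof $\pi$ of~$\fii$. Identify an assignment to the inputs with the set $S=\{\psi\sset\fii:x_\psi=1\}$. We will argue by downward induction on~$|S|$, using threshold functions somewhat as in~\cite{agp}. For $k\le m+1$, take polynomial-size \emph{monotone} circuits with outputs
\begin{align*}
a_{k,\chi}&:\quad\chi\in\cl(S)\text{ and }|S|\ge k&&(\chi\sset\fii),\\
b_{k,\psi\to\chi}&:\quad(\psi\to\chi)\in\cl(S)\text{ and }|S\bez\{\psi\}|\ge k&&(\psi\to\chi\sset\fii).
\end{align*}

\begin{Cl}
These circuits can be extended in polynomial time to a circuit $D$ such that, using the gate clauses of~$D$, there are short $\Fr\CPC$ derivations of the following, for $k\le m$:
\begin{enumerate}
\item\label{it:ends} the clauses ${}\TO a_{0,\fii}$ and $a_{m+1,\chi}\TO{}$;
\item\label{it:mp} the clauses $b_{k,\psi\to\chi},x_\psi\TO a_{k+1,\chi}$;
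\item\label{it:slash} each clause $a_{k,\omega}\TO x_\omega$, from the additional premises
\begin{equation}\label{eq:prem}
x_\psi,x_{\psi\to\chi}\TO x_\chi,\qquad x_\chi\TO x_{\psi\to\chi},\qquad b_{k,\psi\to\chi}\TO x_{\psi\to\chi}\qquad(\psi\to\chi\sset\fii).
\end{equation}
\end{enumerate}
\end{Cl}
Items \ref{it:ends} and~\ref{it:mp} hold because $\cl(S)$ contains $S$ and all lines of~$\pi$, and is closed under modus ponens. For~\ref{it:slash}, assume \eqref{eq:prem} and $a_{k,\omega}$, so that $|S|\ge k$. We show by induction that a subformula of $\fii$ is slashed iff it is in~$S$. This is true of variables. If $\psi\to\chi$ is in~$S$, it is slashed by the first premise and the induction hypothesis. Conversely, let $\psi\to\chi$ be slashed. If $\psi\in S$, then $\chi\in S$ by the induction hypothesis, and the second premise applies. If $\psi\notin S$, then $b_{k,\psi\to\chi}$ is true, and the third premise applies. In both cases, $\psi\to\chi$ is in~$S$. Now Lemma~\ref{lem:slash} and induction on the rounds show that all elements of $\cl(S)$ are slashed. Thus $\omega$ is slashed, and $\omega\in S$.

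The slash is computed from $S$ by a polynomial-size circuit. Each induction above, including the one in Lemma~\ref{lem:slash}, has polynomially many steps, and each step is a short inference from the defining equations of the circuits. The fact that the last round is closed under modus ponens follows in the same way: by induction on~$i$, round $i$ is closed or has at least $i$ elements. The elementary properties of counting used here have short $\EF\CPC$ proofs~\cite{kra}. We thus obtain short $\EF\CPC$ derivations. Adding gates for all their extension variables gives~$D$, and proves the claim.

Fix an evaluation $E$ of $D$, and reason from $\Ax(E)$. By Corollary~\ref{cor:rel}, the derivations in the claim are available for $\TO_v$ and $E^v$, for each $v\in V$. Monotonicity allows us to pass from one $v$ to another.

\begin{Cl}
For all $u,v\in V$ and each node $g$ of the monotone circuits above, we can shortly derive $E^v_g\TO_v\neg_u\neg_uE^u_g$.
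\end{Cl}
We use induction on~$g$. For an input, this is $\psi\TO_v\neg_u\neg_u\psi$. Let $g$ be the conjunction of the nodes $h\in K$. We have $E^v_g\TO_vE^v_h$ for $h\in K$. We also have $\{E^u_h\}_{h\in K}\TO_uE^u_g$, which yields $\{\neg_u\neg_uE^u_h\}_{h\in K}\to\neg_u\neg_uE^u_g$. If $g$ is the disjunction of these nodes, we have instead $E^v_g\TO_v\{E^v_h\}_{h\in K}$, and $\neg_u\neg_uE^u_h\to\neg_u\neg_uE^u_g$ for $h\in K$. In both cases, the claim follows from the induction hypothesis by cuts.

We now derive, by downward induction on $k\le m+1$,
\begin{equation}\label{eq:ck}
E^v_{a_{k,\chi}}\TO_v\chi\qquad\text{for all $v\in V$ and $\chi\sset\fii$.}
\end{equation}
For $k=m+1$, use~\ref{it:ends}. Assume \eqref{eq:ck} for $k+1$, and consider $\psi\to\chi\sset\fii$. Put $b=b_{k,\psi\to\chi}$ and $u=H(\chi)$. By \ref{it:mp} and the induction hypothesis for~$u$, we have $E^u_b,\psi\TO_u\chi$. Hence $\neg_u\neg_uE^u_b\to\psi\to\neg_u\neg_u\chi$. As $\chi$ has head~$u$, we have $\neg_u\neg_u\chi\to\chi$, and so
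\[\neg_u\neg_uE^u_b\to(\psi\to\chi).\]
Claim~2 now gives $E^v_b\TO_v(\psi\to\chi)$ for every~$v$. This is the translation of the third premise in~\eqref{eq:prem}. The other two premises translate to instances of fixed tautologies. Thus \ref{it:slash} gives \eqref{eq:ck} for~$k$.

Finally, \ref{it:ends} and \eqref{eq:ck} for $k=0$ give $\neg_v\neg_v\fii$. Taking $v=H(\fii)$, we obtain~$\fii$.
\end{Pf}

\subsection{Expressing circuits by formulas}

The idea is to build the graph of a circuit into the Kripke frame, as in the $\mathrm P$-hardness of intuitionistic model checking~\cite{mw}. A conjunction can address a whole layer of gates at once, so each layer needs only one occurrence of the preceding one. An implicational formula has a single head, and it addresses only one gate. The next lemma exploits this limitation.

\begin{Lem}\label{lem:erase}
Assign to each variable $x$ an element $\nu(x)$ of a poset and an implicational formula~$x^\flat$. For implicational formulas, put $\nu(\alpha)=\nu(H(\alpha))$ and
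\[(\alpha\to\beta)^\flat=\begin{cases}\alpha^\flat\to\beta^\flat&\text{if $\nu(\beta)\le\nu(\alpha)$,}\\\beta^\flat&\text{otherwise.}\end{cases}\]
From these data and an $\Fr{\IPC_\to}$ proof of $\alpha$, we can construct in polynomial time an $\Fr{\IPC_\to}$ proof of~$\alpha^\flat$.
\end{Lem}
\begin{Pf}
Translate each line. Modus ponens becomes modus ponens or repetition. The first axiom in \eqref{eq:ks} becomes $\alpha^\flat\to\beta^\flat\to\alpha^\flat$ or $\alpha^\flat\to\alpha^\flat$. The second becomes $(\alpha\to\gamma)^\flat\to(\alpha\to\gamma)^\flat$ if $\nu(\gamma)\nleq\nu(\beta)$, and an instance of the same axiom if $\nu(\gamma)\le\nu(\beta)\le\nu(\alpha)$. In the remaining case, it becomes one of
\[(\alpha^\flat\to\beta^\flat\to\gamma^\flat)\to\beta^\flat\to\alpha^\flat\to\gamma^\flat,\qquad(\beta^\flat\to\gamma^\flat)\to\beta^\flat\to\gamma^\flat.\]
All these are instances of finitely many tautologies.
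\end{Pf}

\begin{Prop}\label{prop:scaffold}
Given $\fii$ and a circuit $D$, we can construct in polynomial time a set $\Xi$ of implicational formulas and an evaluation $E$ of $D$ by $\{\to,\land\}$-formulas such that:
\begin{enumerate}
\item\label{it:fwd} the formulas $\Ax(E)$ have short $\Fr{\IPC_{\to,\land}}$ derivations from $\Xi$;
\item\label{it:back} any $\Fr{\IPC_\to}$ proof of $\Xi\to\fii$ can be converted in polynomial time to an $\Fr{\IPC_\to}$ proof of~$\fii$.
\end{enumerate}
\end{Prop}
\begin{Pf}
We may assume that the gates are arranged in nonempty layers $G_1,\dots,G_T$, so that gates in $G_t$ are fed only by inputs and by gates in $G_{t-1}$ (where $G_0=\varnothing$). Indeed, let $T$ be the depth of~$D$, and put into $G_t$ a copy of each gate of depth at most~$t$. By induction on depth, the new gate clauses shortly imply that all copies of a gate are equivalent. Hence they imply the old gate clauses for the copies in~$G_T$, and Corollary~\ref{cor:rel} applies.

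Take new variables $y_\psi$ for $\psi\sset\fii$, and $z^v_g$ for gates $g$ and $v\in V$. Omitting the superscript~$v$, we let $\Xi$ consist of the following formulas, for all $v\in V$, $g\in G_t$, and $\psi\sset\fii$:
\begin{gather}
\label{eq:x1}z_g\to v,\qquad z_h\to z_g\quad(h\in G_{t-1}\cap I(g)),\\
\label{eq:x2}(z_h\to z_g)\to z_g\quad(h\in G_{t-1}\bez I(g)),\\
\label{eq:x3}\psi\TO_vy_\psi,\qquad y_\psi\TO_v\psi,\qquad{}\TO_vy_\psi,(y_\psi\to z_g).
\end{gather}

\ref{it:fwd}: Fix $v$. Let $P_g=\{y_\psi:x_\psi\in I(g)\}$, and define
\[X_0=(v\to v),\qquad X_t=X_{t-1}\to\bigwedge_{g\in G_t}(P_g\to z_g),\qquad Y_g=X_{t-1}\to P_g\to z_g\quad(g\in G_t).\]
For inputs, put $Y_{x_\psi}=y_\psi$. Since $X_{t-1}$ occurs only once in $X_t$, all these formulas have polynomial size. There are short proofs of $X_t\eq\bigwedge_{g\in G_t}Y_g$. We claim that $\Xi$ shortly derives
\begin{equation}\label{eq:y}
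Y_g\eq\bigl(\{Y_h:h\in I(g)\}\to z_g\bigr).
\end{equation}
The right-to-left implication is clear. For the converse, assume $Y_g$ and all $Y_h$, $h\in I(g)$. As $z_h\to Y_h$ for each gate~$h$, we get $\{z_h:h\in G_{t-1}\bez I(g)\}\to z_g$. Using~\eqref{eq:x2}, we remove these premises one at a time and obtain~$z_g$.

By induction on the layers, we derive the gate clauses for the formulas $Y_g$ together with
\begin{equation}\label{eq:dec}
{}\TO_vY_g,(Y_g\to z_g).
\end{equation}
For $h\in I(g)$, we have ${}\TO_vY_h,(Y_h\to z_g)$. If $h$ is an input, this is in~\eqref{eq:x3}; if it is a gate, use \eqref{eq:x1} and the induction hypothesis. By~\eqref{eq:y}, $Y_h\to z_g$ implies $Y_g$, so we get the gate clauses
\begin{equation}\label{eq:g1}
{}\TO_vY_h,Y_g\qquad(h\in I(g)).
\end{equation}
Again by~\eqref{eq:y}, we have $\{Y_h:h\in I(g)\}\to Y_g\to z_g$. Together with $z_g\to v$, this gives the remaining gate clause $\{Y_h:h\in I(g)\},Y_g\TO_v{}$. It also gives $\{Y_h:h\in I(g)\}\TO_v(Y_g\to z_g)$, from which \eqref{eq:dec} follows by cuts with~\eqref{eq:g1}.

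Put $E^v_g=Y_g$ for gates~$g$. Cuts with the first two formulas in \eqref{eq:x3} replace each $y_\psi$ listed in a gate clause by~$\psi$, and we obtain $\Ax(E)$.

\ref{it:back}: Order the gates by $g\le h$ iff $g=h$ or there is a directed path from $h$ to~$g$. Adjoin a least element $0$ and a greatest element~$\infty$. Apply Lemma~\ref{lem:erase} with
\[\nu(z^v_g)=g,\quad(z^v_g)^\flat=v,\qquad\nu(y_\psi)=\infty,\quad y_\psi^\flat=\psi,\]
and with $\nu(x)=0$, $x^\flat=x$ for all other variables. Then $\psi^\flat=\psi$ for $\psi\sset\fii$, and $(\Xi\to\fii)^\flat=\Xi^\flat\to\fii$. The formulas \eqref{eq:x1} become $v\to v$. In~\eqref{eq:x2}, we have $g\nleq h$ because the circuit is layered. Hence $(z_h\to z_g)^\flat=v$, and these formulas also become $v\to v$. The formulas \eqref{eq:x3} become $\psi\TO_v\psi$ and ${}\TO_v\psi,(\psi\to v)$. So all of $\Xi^\flat$ have short $\Fr{\IPC_\to}$ proofs, and we infer~$\fii$.
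\end{Pf}

\begin{Pf}[Proof of Theorem~\ref{thm:frege}]
Apply Proposition~\ref{prop:scaffold} to the circuit from Proposition~\ref{prop:nf}, and put $\fii'=(\Xi\to\fii)$. The deduction theorem gives the required proof of~$\fii'$.
\end{Pf}

\subsection{Consequences}

\begin{Cor}\label{cor:frege}
The following are equivalent, all simulations being on implicational formulas.
\begin{enumerate}
\item\label{it:a} $\Fr{\IPC_\to}$ p-simulates $\Fr\IPC$.
\item\label{it:b} $\Fr{\IPC_\to}$ p-simulates $\Fr{\IPC_{\to,\land}}$.
\item\label{it:c} $\Fr{\IPC_\to}$ p-simulates $\EF\IPC$.
\end{enumerate}
They imply that $\Fr\IPC$ p-simulates $\EF\IPC$, and that $\Fr\CPC$ p-simulates $\EF\CPC$, on all formulas. The same holds for simulations that only bound the size of proofs polynomially.
\end{Cor}
\begin{Pf}
The implications from \ref{it:c} to \ref{it:a} to \ref{it:b} are trivial, and \ref{it:b} implies \ref{it:c} by Theorem~\ref{thm:frege}. By Theorem~\ref{thm:hat}, \ref{it:c} implies that $\Fr\IPC$ p-simulates $\EF\IPC$. Finally, Glivenko's translation turns an $\EF\CPC$ proof of $\fii$ into an $\EF\IPC$ proof of $\neg\neg\fii$, and an $\Fr\IPC$ proof of $\neg\neg\fii$ yields a $\Fr\CPC$ proof of~$\fii$.
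\end{Pf}

Intuitionistic lower bounds are often available where classical ones are not, so one might hope for an unconditional separation. There is an obstacle, similar to one found for quantified Boolean formulas by Beyersdorff and Pich~\cite{bp}.

\begin{Prop}\label{prop:barrier}
If $\Fr\IPC$, or even $\EF\IPC$, has superpolynomial speed-up over $\Fr{\IPC_\to}$ on implicational formulas, then $\mathrm P\nsubseteq\mathrm{NC}^1/\mathrm{poly}$, or $\Fr\CPC$ is not polynomially bounded.
\end{Prop}
\begin{Pf}
Assume that both conclusions fail, and let $D$ be as in Proposition~\ref{prop:nf}. Each gate $g$ of $D$ is computed by a NAND formula $f_g$ of polynomial size, which we write as a negative formula. With $f_g$ substituted for~$g$, the gate clauses are negative classical tautologies, so they have polynomial-size Frege proofs. Let $E^v_g$ be $f_g^v$ with each $x_\psi$ replaced by~$\psi$. By Proposition~\ref{prop:neg}, the formulas $\Ax(E)$ have polynomial-size $\Fr{\IPC_\to}$ proofs. Hence so does~$\fii$.
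\end{Pf}

\section{Conclusion}\label{sec:concl}

For $\M{EF}$ and $\M{SF}$ systems of subframe logics, implication alone is as efficient as the full language. For Frege systems of $\IPC$, this is true only if the extension rule gives no speed-up at all. We do not know whether the latter condition is purely classical.

\begin{Que}
If $\Fr\CPC$ p-simulates $\EF\CPC$, do the conditions of Corollary~\ref{cor:frege} hold?
\end{Que}

The counterexamples in the appendices give lower bounds on $\M{EF}$, but not on $\M{SF}$. The second of them also relies on the presence of~$\bot$.

\begin{Que}
Are there a finitely axiomatizable si logic $L$ and a finitely axiomatizable fragment $L_C$ such that $\SF L$ has superpolynomial speed-up over $\SF{L_C}$? Does Theorem~\ref{thm:kp} have an analogue for $C=\{\to,\lor\}$ with a $\bot$-free axiom?
\end{Que}

\begin{thebibliography}{99}
\bibitem{tab} A. Akbar Tabatabai, \emph{Exponential gaps between intuitionistic linear extended Frege systems}, arXiv:2609.00422, 2026.
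\bibitem{agp} A. Atserias, N. Galesi, and P. Pudl\'ak, \emph{Monotone simulations of non-monotone proofs}, Journal of Computer and System Sciences 65 (2002), 626--638.
\bibitem{bp} O. Beyersdorff and J. Pich, \emph{Understanding Gentzen and Frege systems for QBF}, Proceedings of LICS, 2016.
\bibitem{buss} S. R. Buss, \emph{Polynomial size proofs of the propositional pigeonhole principle}, Journal of Symbolic Logic 52 (1987), 916--927.
\bibitem{cz} A. Chagrov and M. Zakharyaschev, \emph{Modal logic}, Oxford University Press, 1997.
\bibitem{fff} M. Ferrari, C. Fiorentini, and G. Fiorino, \emph{On the complexity of the disjunction property in intuitionistic and modal logics}, ACM Transactions on Computational Logic 6 (2005), 519--538.
\bibitem{hru} P. Hrube\v s, \emph{A lower bound for intuitionistic logic}, Annals of Pure and Applied Logic 146 (2007), 72--90.
\bibitem{hp} P. Hrube\v s and P. Pudl\'ak, \emph{Random formulas, monotone circuits, and interpolation}, Proceedings of FOCS, 2017.
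\bibitem{jal} R. Jalali, \emph{Proof complexity of substructural logics}, Annals of Pure and Applied Logic 172 (2021); arXiv:2006.09705.
\bibitem{sfef} E. Je\v r\'abek, \emph{Substitution Frege and extended Frege proof systems in non-classical logics}, Annals of Pure and Applied Logic 159 (2009), 1--48.
\bibitem{imp} E. Je\v r\'abek, \emph{Proof complexity of intuitionistic implicational formulas}, Annals of Pure and Applied Logic 168 (2017), 150--190; arXiv:1512.05667.
\bibitem{bb} E. Je\v r\'abek, \emph{On the proof complexity of logics of bounded branching}, Annals of Pure and Applied Logic 174 (2023); arXiv:2004.11282.
\bibitem{simp} E. Je\v r\'abek, \emph{A simplified lower bound for implicational logic}, Bulletin of Symbolic Logic 31 (2025); arXiv:2303.15090.
\bibitem{kra} J. Kraj\'\i\v cek, \emph{Bounded arithmetic, propositional logic, and complexity theory}, Cambridge University Press, 1995.
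\bibitem{mk} G. Mints and A. Kojevnikov, \emph{Intuitionistic Frege systems are polynomially equivalent}, Zapiski Nauchnykh Seminarov POMI 316 (2004), 129--146.
\bibitem{mw} M. Mundhenk and F. Wei\ss, \emph{Intuitionistic implication makes model checking hard}, Logical Methods in Computer Science 8 (2012), no.~2.
\bibitem{wro} A. Wro\'nski, \emph{On reducts of intermediate logics}, Bulletin of the Section of Logic 9 (1980), no.~4, 176--179.
\end{thebibliography}

\appendix

\section{Speed-up over the implicational fragment}

An axiom with disjunctions may have no new implicational consequences, and still shorten proofs of old ones. Let
\[\Theta=\Bigl(\bigl((a\to b)\lor(p\to q\lor a)\lor(q\to p\lor a)\bigr)\to a\lor b\Bigr)\to a\lor b.\]

\begin{Thm}\label{thm:grid}
The logic $L=\IPC+\Theta$ satisfies $L_\to=\IPC_\to$. There are implicational formulas $\tau_n$ that have $\Fr L$ proofs constructible in time $n^{O(1)}$, but require $\EF{L_\to}$ proofs of size $2^{\Omega(n^{1/8})}$.
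\end{Thm}
\begin{Pf}
Let $F_r$ be the poset of nonempty intervals of $\{1,\dots,r\}$ under reverse inclusion. We check that $\Theta$ is valid in~$F_r$. It suffices to show that if $x=[i,j]$ is a maximal point refuting $a\lor b$, then one of the three disjuncts in $\Theta$ holds at~$x$. Suppose $a\to b$ fails at~$x$. As $a$ is false at~$x$, $b$ fails at an immediate successor of~$x$, say $[i+1,j]$. By maximality, $a$ holds there. So the points above $x$ that refute $a$ have the form $[i,j']$, and they form a chain. It follows that $p\to q\lor a$ or $q\to p\lor a$ holds at~$x$.

Every finite tree is a subposet of some $F_r$: number the nodes in preorder, and map each node to the interval occupied by its subtree. Since $\IPC$ is complete for finite trees, Lemma~\ref{lem:sub} gives $L_\to=\IPC_\to$.

Our tautologies are a variant of those in~\cite{simp}. Let $k=\lceil\sqrt n\rceil-1$, let $i<j$ range over numbers below~$n$, and let $l<k$. Put
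\begin{gather*}
\Gamma(\vec p,\vec q,v)=\{{}\TO_vq_{i,0},\dots,q_{i,k-1}\}_i\cup\{q_{i,l},q_{j,l},p_{ij}\TO_v{}\}_{i,j,l},\\
\alpha=\Gamma(\vec p,\vec q,v)\to w\to v,\qquad\beta=\Gamma(\vec p\,',\vec r,w)\to v\to w,\\
\Pi=\{{}\TO_up_{ij},p'_{ij}\}_{i,j}\cup\{\alpha\to u,\beta\to u\},\qquad\tau_n=\Pi\to u.
\end{gather*}
The only change from~\cite{simp} is the extra premise $w$ in~$\alpha$, and $v$ in~$\beta$.

\emph{Upper bound.} Put $\theta=\alpha\lor\beta$. It suffices to derive $\theta$ from the assumptions $p_{ij}\lor p'_{ij}$: then $\Pi$ yields $\bigwedge_{i,j}(p_{ij}\lor p'_{ij})\to u$, and the conjuncts can be removed one at a time.

For a variable $x$, let $x^\alpha=((x\to v)\to\alpha)$. Consider the instance of $\Theta$ with $\alpha$, $\beta$, $x$, $x\to v$ in place of $a$, $b$, $p$, $q$. Since $v\to\alpha$, its three disjuncts imply $\beta$, $x\to\alpha$, and $x^\alpha$, respectively. Hence we obtain
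\begin{equation}\label{eq:split}
{}\TO_\theta(x\to\alpha),x^\alpha.
\end{equation}
Under the premises of~$\alpha$, the formula $\alpha$ is equivalent to~$v$. This gives short $\Fr\IPC$ proofs of
\[\p{q_{i,l}\to\alpha}_{l<k}\to\alpha,\qquad q_{i,l}^\alpha\to q_{j,l}^\alpha\to p_{ij}\to\alpha.\]
Using $\alpha\to\theta$ and cuts with \eqref{eq:split}, we derive all formulas in $\Gamma(\vec p,\vec q^{\,\alpha},\theta)$. Symmetrically, we derive $\Gamma(\vec p\,',\vec r^{\,\beta},\theta)$, where $x^\beta=((x\to w)\to\beta)$. We also have ${}\TO_\theta p_{ij},p'_{ij}$. The underlying classical clauses describe a map from $n$ points to $k^2<n$ pairs of colours with no collisions. They have a short Frege refutation by~\cite{buss}. Corollary~\ref{cor:rel} now gives~$\theta$.

\emph{Lower bound.} We follow~\cite{simp}. By \cite{hp}, in the form quoted in \cite[Thm.~2.6]{simp}, a monotone circuit that rejects all $k$-colourable graphs on $n$ vertices, and accepts all graphs with $k$-colourable complement, has size $2^{\Omega(n^{1/8})}$.

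Let $\pi$ be a $\CF{\IPC_\to}$ proof of~$\tau_n$. For a graph $G$, put
\[S_G=\Pi\cup\{p_{ij}:ij\in G\}\cup\{p'_{ij}:ij\notin G\},\qquad S_G^+=S_G\cup\{p'_{ij}\}_{i,j}.\]
By Lemma~\ref{lem:slash}, $\tau_n$ is $S_G$-slashed. As $u$ is not, some member of $\Pi$ is not slashed. The formulas ${}\TO_up_{ij},p'_{ij}$ are slashed, since they are in $S_G$ and one of $p_{ij}$, $p'_{ij}$ is slashed. So $\alpha\to u$ or $\beta\to u$ is not slashed, although both are in $\cl(S_G)$. Hence $\alpha$ or $\beta$ is slashed, and belongs to $\cl(S_G)$.

The property $\alpha\in\cl(S_G^+)$ is computed from $G$ by a monotone circuit of size $|\pi|^{O(1)}$. Note that the elements of $\cl(S)$ are classical consequences of~$S$. If $G$ is $k$-colourable, let $\vec p$ describe $G$, let $\vec q$ describe a colouring, make $v$ false, and make all other variables true. This satisfies $S_G^+$ and falsifies~$\alpha$, so the circuit rejects~$G$. If the complement of $G$ is $k$-colourable, the symmetric assignment shows $\beta\notin\cl(S_G)$. Then $\alpha\in\cl(S_G)\sset\cl(S_G^+)$, and the circuit accepts~$G$. The lower bound follows.
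\end{Pf}

\section{Speed-up over the conjunction-free fragment}

The axiom $\Theta$ does not belong to the fragment over which it gives a speed-up. We now remove this objection. Let $C=\{\to,\lor,\bot\}$, and consider the following instance of the Kreisel--Putnam axiom:
\[\Lambda=\bigl(\neg c\to(\neg d\to a)\lor(\neg\neg d\to b)\bigr)\to(\neg c\to\neg d\to a)\lor(\neg c\to\neg\neg d\to b).\]

\begin{Thm}\label{thm:kp}
The logic $L=\IPC+\Lambda$ satisfies $L_C=\IPC_C+\Lambda$. There are $C$-formulas $\fii_m$ with $O(m)$ symbols that have $\Fr L$ proofs constructible in time $m^{O(1)}$, while every $\EF{(\IPC_C+\Lambda)}$ proof of $\fii_m$ has at least $2^m$ lines.
\end{Thm}
\begin{Pf}
By separation of connectives, the first assertion holds if every instance of $\Lambda$ follows in $\IPC$ from instances by $C$-formulas. The formulas $c$ and $d$ occur only under negations, so we may replace them by classically equivalent $C$-formulas. Write $a$ and $b$ as conjunctions $\bigwedge_ia_i$ and $\bigwedge_jb_j$ of $C$-formulas. The premise of $\Lambda$ for $a,b$ implies the premise for each pair $a_i,b_j$. The conclusions for all these pairs imply the conclusion for $a,b$ by distributivity.

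Let $m\ge2$, $i<m$, and $\varepsilon\in\{0,1\}$. Put $A_{i,\varepsilon}=(c_i\to\neg c_{i+1}\to v_{i,\varepsilon})$, and let $\Pi$ consist of
\[c_{i+1}\to c_i,\qquad\neg c_m\to s_m,\qquad s_{i+1}\to s_i\lor v_{i,\varepsilon},\qquad s_0\to\bigvee_{i<m}(c_i\to c_{i+1}).\]
Define
\[\fii_m=\Pi\to\p{A_{i,0}\to A_{i,1}\to u}_{i<m}\to u.\]

\emph{Upper bound.} Put $A_i=A_{i,0}\land A_{i,1}$ and $R_k=\bigvee_{i<k}A_i$. It suffices to derive $R_m$ from~$\Pi$. Both $v_{i,0}\land v_{i,1}$ and $c_i\to c_{i+1}$ imply $A_i$, so $\Pi$ gives $\neg c_m\to R_m$. For $0<k<m$, take the instance of $\Lambda$ with $c_{k+1}$, $c_k$, $R_k$, $A_k$ in place of $c$, $d$, $a$, $b$. Since $\neg c_k\to\neg c_{k+1}$, it yields
\[(\neg c_{k+1}\to R_{k+1})\to(\neg c_k\to R_k)\lor A_k.\]
Also, $\neg c_1\to R_1$ implies $A_0$. Chaining these implications gives~$R_m$.

\emph{Lower bound.} Let $Z=\{t_0,\dots,t_m,z_0,\dots,z_{m-1}\}$ and $Y=Z\bez\{t_m\}$. Consider the frame whose points are the nonempty sets $x\sset Z$, other than $Y$, such that $z_i\in x$ implies $t_i\in x$. It is ordered by reverse inclusion, and its maximal points are the singletons $\{t_i\}$. For $e\in\{0,1\}^m$, define a model $M_e$ on this frame by making
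\begin{itemize}
\item $c_k$ false at $x$ iff $t_i\in x$ for some $i<k$;
\item $s_k$ false at $x$ iff $x\supseteq\{t_i:i<m\}\cup\{z_i:i<k\}$;
\item $v_{i,e_i}$ false at $x$ iff $z_i\in x$;
\item $u$ false only at $Z$.
\end{itemize}
All other variables, including $v_{i,1-e_i}$, are true everywhere.

Then $\neg c_k$ holds at $x$ iff $x$ contains no $t_i$ with $i\ge k$. All formulas of $\Pi$ hold in $M_e$. For $\neg c_m\to s_m$, note that $s_m$ fails only at~$Z$, as $Y$ is not a point. For the last formula, note that $c_i\to c_{i+1}$ holds at points omitting~$t_i$. The other two kinds are immediate. Since $A_{i,e_i}$ fails at $\{t_i,z_i\}$, it fails at~$Z$. Thus $A_{i,0}\to A_{i,1}\to u$ holds everywhere, and $M_e$ refutes~$\fii_m$.

After substituting away the extension variables, any proof of $\fii_m$ must therefore contain, for each~$e$, an instance of $\Lambda$ by $C$-formulas that fails in~$M_e$. We will show that such an instance determines~$e$, which gives the bound.

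For a $C$-formula $\psi$, define its set $U(\psi)$ of unnested variables (cf.\ \cite[Def.~B.6]{imp}) by
\[U(p)=\{p\},\qquad U(\bot)=\varnothing,\qquad U(\psi\to\chi)=U(\chi),\qquad U(\psi\lor\chi)=U(\psi)\cup U(\chi).\]
Every variable in $U(\psi)$ implies~$\psi$. Call a point \emph{critical} for $\psi$ if it is inclusion-minimal among the points refuting~$\psi$ in~$M_e$.

\begin{Cl}
Let $y\sset Y$ be critical for a $C$-formula $\psi$, and assume that $y$ omits some $t_j$ with $j<m$. Then $v_{i,e_i}\in U(\psi)$ for every $z_i\in y$.
\end{Cl}
We use induction on~$\psi$. The critical points for $\bot$ and $c_k$ are singletons $\{t_i\}$, and the one for $v_{i,e_i}$ is $\{t_i,z_i\}$. All other variables are true at~$y$. If $y$ is critical for $\psi\to\chi$, then it satisfies $\psi$ and is critical for~$\chi$. If $y$ is critical for $\psi\lor\chi$, choose $y_0,y_1\sset y$ critical for $\psi$ and $\chi$, respectively. Their union is a point refuting $\psi\lor\chi$, so it equals~$y$, and the induction hypothesis applies to $y_0$ and~$y_1$. This proves the claim.

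Now suppose that an instance of $\Lambda$ by $C$-formulas $a,b,c,d$ fails in~$M_e$. Let $x$ satisfy its premise and refute its conclusion. There are $y,y'\sset x$ satisfying $\neg c$ such that $y$ satisfies $\neg d$ and is critical for~$a$, while $y'$ satisfies $\neg\neg d$ and is critical for~$b$. In particular, they share no~$t_i$.

If $y\cup y'$ were a point, it would satisfy $\neg c$, since negations depend only on the maximal points above. It would also refute both $\neg d\to a$ and $\neg\neg d\to b$, contradicting the premise at~$x$. Hence $y\cup y'=Y$. Each of $y,y'$ omits some $t_j$ with $j<m$ that belongs to the other. By the claim, $U(a)\cup U(b)$ contains $v_{i,e_i}$ for all $i<m$. It contains no $v_{i,1-e_i}$, because these variables are true everywhere, while $a$ and $b$ are not. So $a$ and $b$ determine~$e$.
\end{Pf}

\end{document}
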